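\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\newtheorem*{defn}{Definition}

\title{Martingale Wasserstein inequality on the line:\\ a short proof and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Margheriti proved that two probability measures on the line in the convex order have a martingale coupling whose cost for $|x-y|^\rho$ is controlled by their $\W_\rho$-distance and the centred $\rho$-th moment of the larger one. We give a short and self-contained proof of their theorem. The two measures are written as a mixture of couples of measures with at most two atoms. For such couples everything is explicit, and H\"older's inequality carries the estimate over to the mixture. This reduction loses nothing, so it also gives the optimal constant for $1<\rho<2$, where only bounds were known.
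\end{abstract}

\section{Introduction}

For $\rho\ge1$, let $\mathcal P_\rho(\R)$ be the set of probability measures on $\R$ that integrate $|x|^\rho$. Given $\mu,\nu\in\mathcal P_\rho(\R)$, we write $\Pi(\mu,\nu)$ for the set of probability measures on $\R^2$ with marginals $\mu$ and $\nu$. An element $\mu(dx)\,m(x,dy)$ of this set is a martingale coupling if $m(x,dy)$ has mean $x$ for $\mu$-almost every $x$. These couplings form the set $\Pi^{\mathrm M}(\mu,\nu)$. By Strassen's theorem \cite{St65}, it is nonempty exactly when $\mu$ is below $\nu$ in the convex order, written $\mu\le_{cx}\nu$, which means that $\int f\,d\mu\le\int f\,d\nu$ for all convex $f:\R\to\R$. The Wasserstein distance, its martingale counterpart and the centred moment are given by
\begin{gather*}
\W_\rho^\rho(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\int_{\R^2}|x-y|^\rho\,\pi(dx,dy),\qquad
\M_\rho^\rho(\mu,\nu)=\inf_{M\in\Pi^{\mathrm M}(\mu,\nu)}\int_{\R^2}|x-y|^\rho\,M(dx,dy),\\
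\sigma_\rho^\rho(\nu)=\min_{c\in\R}\int_\R|y-c|^\rho\,\nu(dy).
\end{gather*}

In \cite{JoMa20}, Jourdain and Margheriti built a family $(M^Q)_{Q\in\mathcal Q}$ of martingale couplings and deduced the sharp bound $\M_1\le2\W_1$. In \cite[Proposition 1]{JoMa22}, they used the same family to prove the martingale Wasserstein inequality of any index $\rho\ge1$:
\begin{equation}\label{MWI}
\M_\rho^\rho(\mu,\nu)\le C\,\W_\rho(\mu,\nu)\,\sigma_\rho^{\rho-1}(\nu)\qquad\text{for all $\mu,\nu\in\mathcal P_\rho(\R)$ with $\mu\le_{cx}\nu$.}
\end{equation}
Their constant is
\begin{equation}\label{defK}
K_\rho=\inf\left\{2^{\rho-1}\gamma_1+(2^{\rho-1}\vee2)\gamma_2\ \Big|\ \gamma_1,\gamma_2\ge0,\ \ \forall x\ge0,\ \frac{x+x^\rho}{1+x}\le\gamma_1+\gamma_2(1+x)^{\rho-1}\right\}.
\end{equation}
Let $C_\rho$ be the smallest $C$ for which \eqref{MWI} holds. They found $C_\rho$ for $\rho=1$ and for $\rho\ge2$, and bounded it from both sides for $1<\rho<2$. We prove their result again and show along the way that $C_\rho=\Gamma_\rho$, where
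\begin{equation}\label{defGamma}
\Gamma_\rho=\begin{cases}2&\text{if }\rho=1,\\ 1+S_\rho&\text{if }1<\rho<2,\\ 2^{\rho-1}&\text{if }\rho\ge2,\end{cases}
\qquad\text{and}\qquad S_\rho=\sup_{x>1}\frac{x+x^\rho}{(1+x)^\rho}.
\end{equation}
To our knowledge, the value for $1<\rho<2$ is new.

Interest in \eqref{MWI} comes from the Martingale Optimal Transport problem of Beiglb\"ock, Henry-Labord\`ere and Penkner \cite{BeHePe13} and Galichon, Henry-Labord\`ere and Touzi \cite{GaHeTo14}. On the line, its value depends continuously on the marginals, by the work of Backhoff-Veraguas and Pammer \cite{BaPa22} and Wiesel \cite{Wi23}. Br\"uckerhoff and Juillet \cite{BJ22} showed that this is false in higher dimension; see Mattesini and Wiesel \cite{MaWi26} for conditions that restore continuity. Jourdain and Shao \cite{JoSh24} proved that for $\rho\ge2$, a bound of the form \eqref{MWI} holds for every martingale coupling and in every dimension. Their argument is short, but it does not give the constant $2^{\rho-1}$ when $\rho>2$. For $\rho<2$, they show that no such bound holds for all martingale couplings, even on the line, and their positive results in this range go through the proof of \cite{JoMa22}.

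That proof takes the properties of $M^Q$ from \cite{JoMa20} and splits the cost into two terms by means of the parameters $\gamma_1,\gamma_2$ in \eqref{defK}. It bounds one term by comparing $\W_\rho$ with $\sigma_\rho$ and the other by reversing a kernel associated with $Q$, and then optimises the parameters. We replace these steps by one observation. Each $M^Q$ is a mixture of martingale couplings between measures with at most two atoms, and $\W_\rho^\rho$ is additive along this mixture. By H\"older's inequality, it is then enough to check \eqref{MWI} for two atoms. The same observation shows that $M^Q$ is a martingale coupling, and the constant $K_\rho$ is needed only to compare the two statements at the end.

Several ingredients come from earlier work. The couples with two atoms are described in the introduction of \cite{JoMa20} as the building brick of the construction made there. The mixture is an instance of the classical decomposition of a centred law into centred two-point laws, familiar from the Skorokhod embedding; see Pinelis \cite{Pi09}. The quantity $S_\rho$ and the symmetric test measures below are taken from \cite{JoMa22}, where very unequal weights also serve in a two-dimensional example. What we add is the reduction of \eqref{MWI} to two atoms and the sharp treatment of that case.

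Section \ref{sec:main} states the result and derives it from three lemmas, which are proved in Section \ref{sec:lemmas}.

\section{A sharp martingale Wasserstein inequality in dimension one}\label{sec:main}

We begin with the definition of the couplings $M^Q$ of \cite{JoMa20}. Let $\mu,\nu\in\mathcal P_\rho(\R)$ satisfy $\mu\le_{cx}\nu$ and $\mu\ne\nu$; when $\mu=\nu$, the left-hand side of \eqref{MWI} vanishes. For $u\in(0,1)$, we abbreviate the quantile functions and their difference as
\[
x_u=F_\mu^{-1}(u),\qquad y_u=F_\nu^{-1}(u),\qquad\Delta(u)=x_u-y_u.
\]
We use two standard facts. The nondecreasing maps $F_\mu^{-1}$ and $F_\nu^{-1}$ send the Lebesgue measure on $(0,1)$ to $\mu$ and $\nu$. Moreover, the comonotone coupling is optimal \cite[Remark 2.19 (ii)]{Vi03}: for any $\eta,\eta'\in\mathcal P_\rho(\R)$,
\begin{equation}\label{quantile}
\W_\rho^\rho(\eta,\eta')=\int_0^1|F_\eta^{-1}(u)-F_{\eta'}^{-1}(u)|^\rho\,du.
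\end{equation}

The measures $\mu$ and $\nu$ are distinct and have the same mean, so $\kappa:=\int_0^1\Delta^+(u)\,du=\int_0^1\Delta^-(u)\,du$ is positive. The set $\mathcal Q$ consists of the probability measures $Q(du,dv)$ on $(0,1)^2$ that are carried by $\{u<v\}$ and have marginals $\kappa^{-1}\Delta^+(u)\,du$ and $\kappa^{-1}\Delta^-(v)\,dv$. For $Q\in\mathcal Q$, we have $u<v$ and $\Delta(u)>0>\Delta(v)$ almost everywhere, hence
\begin{equation}\label{order}
y_u<x_u\le x_v<y_v\qquad Q(du,dv)\text{-a.e.}
\end{equation}
The two marginals live on disjoint sets, so a single probability kernel $\pi^Q$ disintegrates $Q$ in both directions:
\begin{equation}\label{disint}
\kappa\,Q(du,dv)=\Delta^+(u)\,du\,\pi^Q(u,dv)=\Delta^-(v)\,dv\,\pi^Q(v,du).
\end{equation}
For $x$ between two distinct points $y$ and $y'$, let $B(x;y,y')$ be the unique probability measure on $\{y,y'\}$ with mean $x$. By \eqref{order} and \eqref{disint}, we may define
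\begin{equation}\label{defMQ}
M^Q=\int_{\{\Delta=0\}}\delta_{(x_u,x_u)}\,du+\int_{\{\Delta\ne0\}}\int_{(0,1)}\delta_{x_u}\otimes B(x_u;y_u,y_v)\,\pi^Q(u,dv)\,du.
\end{equation}

Our main result is the following.

\begin{prop}\label{main}
Let $\rho\ge1$.
\begin{enumerate}[(i)]
\item\label{it:upper} Let $\mu,\nu\in\mathcal P_\rho(\R)$ be distinct with $\mu\le_{cx}\nu$. Then $\mathcal Q\neq\emptyset$, and for every $Q\in\mathcal Q$ we have $M^Q\in\Pi^{\mathrm M}(\mu,\nu)$ and
\[
\M_\rho^\rho(\mu,\nu)\le\int_{\R^2}|x-y|^\rho\,M^Q(dx,dy)\le\Gamma_\rho\,\W_\rho(\mu,\nu)\,\sigma_\rho^{\rho-1}(\nu).
\]
\item\label{it:const} We have $C_\rho=\Gamma_\rho$. This number equals $K_\rho$ when $\rho=1$ or $\rho\ge2$. When $1<\rho<2$,
\begin{equation}\label{chain}
2^{\rho-1}S_\rho\le C_\rho=1+S_\rho\le K_\rho\le(2^{\rho-1}+2)\wedge(2S_\rho).
\end{equation}
\item\label{it:exp} If $1<s\le\rho$, the ratio $\M_\rho^\rho(\mu,\nu)/\big(\W_\rho^s(\mu,\nu)\,\sigma_\rho^{\rho-s}(\nu)\big)$ is unbounded over distinct $\mu,\nu\in\mathcal P_\rho(\R)$ with $\mu\le_{cx}\nu$.
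\end{enumerate}
\end{prop}

Since $\Gamma_\rho\le K_\rho$, this contains all three assertions of \cite[Proposition 1]{JoMa22}.

For the proof, we set $r=\rho-1$ and, with the convention $0^0=1$,
\[
h(t)=t^r+(1-t)^r,\qquad g(t)=(1-t)h(t),\qquad t\in[0,1].
\]
Both functions are continuous, and $g\big(\frac1{1+x}\big)=\frac{x+x^\rho}{(1+x)^\rho}$ for $x\ge0$. On $[\frac12,1]$ we have $g\le1\le g(0)$, because $h\le2$. Therefore
\[
S_\rho=\max_{[0,1/2]}g=\max_{[0,1]}g\ge1.
\]
In particular $S_1=2$, and $S_\rho=1$ for $\rho\ge2$ since then $h\le1$. Thus $\Gamma_\rho=2^rS_\rho$ whenever $\rho\notin(1,2)$.

\begin{defn}
A couple of probability measures is \emph{elementary} if it is either of the trivial form $(\delta_y,\delta_y)$, or of the form $(q\delta_x+p\delta_{x'},\,q\delta_y+p\delta_{y'})$ with $p,q>0$, $p+q=1$, $y<x\le x'<y'$ and $qx+px'=qy+py'$.
\end{defn}

An elementary couple has exactly one martingale coupling. Indeed, in the nontrivial case the kernel has to be $B(\cdot\,;y,y')$. This kernel produces the right second marginal, because a law on $\{y,y'\}$ is determined by its mean.

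An affine change of variable with slope $L\neq0$ multiplies $\M_\rho$, $\W_\rho$ and $\sigma_\rho$ by $|L|$. It brings a nontrivial elementary couple to the case $y=0$, $y'=1$, where equality of the means reads $qx=p(1-x')$. With $\lambda=x+1-x'$, the couple becomes
\begin{equation}\label{normal}
\mu=q\delta_{\lambda p}+p\delta_{1-\lambda q},\qquad\nu=q\delta_0+p\delta_1,\qquad p=1-q\in(0,1),\quad\lambda\in(0,1].
\end{equation}
Conversely, every such choice of $p$ and $\lambda$ gives an elementary couple. Starting at distance $t$ from one endpoint of $[0,1]$, the martingale kernel has cost $(1-t)t^\rho+t(1-t)^\rho=tg(t)$. Together with \eqref{quantile}, this gives
\begin{equation}\label{values}
\begin{gathered}
\M_\rho^\rho(\mu,\nu)=\lambda pq\,\big(g(\lambda p)+g(\lambda q)\big),\qquad
\W_\rho^\rho(\mu,\nu)=q(\lambda p)^\rho+p(\lambda q)^\rho=\lambda^\rho pq\,h(p),\\
\sigma_\rho^\rho(\nu)=\min_{c\in[0,1]}\big(qc^\rho+p(1-c)^\rho\big).
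\end{gathered}
\end{equation}

The proof of Proposition \ref{main} rests on the next three lemmas. The last one is due to \cite{JoMa20}; we include its proof for completeness.

\begin{lemma}\label{two}
Every elementary couple $(\mu,\nu)$ satisfies $\M_\rho^\rho(\mu,\nu)\le\Gamma_\rho\,\W_\rho(\mu,\nu)\,\sigma_\rho^{r}(\nu)$.
\end{lemma}

\begin{lemma}\label{mix}
Let $\mu,\nu\in\mathcal P_\rho(\R)$ be distinct with $\mu\le_{cx}\nu$, and let $Q\in\mathcal Q$. There are a probability measure $P(d\omega)$ and a measurable family of elementary couples $(\mu_\omega,\nu_\omega)$, with martingale couplings $M_\omega$, such that
\[
\mu=\int\mu_\omega\,dP,\qquad\nu=\int\nu_\omega\,dP,\qquad
\W_\rho^\rho(\mu,\nu)=\int\W_\rho^\rho(\mu_\omega,\nu_\omega)\,dP,\qquad M^Q=\int M_\omega\,dP.
\]
\end{lemma}

\begin{lemma}\label{nonempty}
If $\mu,\nu\in\mathcal P_1(\R)$ are distinct and $\mu\le_{cx}\nu$, then $\mathcal Q\ne\emptyset$.
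\end{lemma}

\begin{proof}[Proof of Proposition \ref{main}]
We start with \ref{it:exp} and the lower bounds on $C_\rho$, which come from the couples \eqref{normal}. For $p=\frac12$, we have $\W_\rho(\mu,\nu)=\frac\lambda2$ and $\sigma_\rho(\nu)=\frac12$, so
\[
\frac{\M_\rho^\rho(\mu,\nu)}{\W_\rho^s(\mu,\nu)\,\sigma_\rho^{\rho-s}(\nu)}=2^r\lambda^{1-s}g(\lambda/2).
\]
Letting $\lambda\to0$ proves \ref{it:exp}. Taking $s=1$ and the supremum over $\lambda$ gives $C_\rho\ge2^rS_\rho$ for all $\rho\ge1$. When $1<\rho<2$, we also let one weight vanish. The choice $c=0$ in \eqref{values} shows that $\sigma_\rho^\rho(\nu)\le p$, whence
\[
C_\rho\ge\frac{q\,\big(g(\lambda p)+g(\lambda q)\big)}{(q\,h(p))^{1/\rho}}\underset{p\to0}{\longrightarrow}1+g(\lambda)\qquad\text{for each }\lambda\in(0,1].
\]
Thus $C_\rho\ge\Gamma_\rho$ in all cases.

We turn to \ref{it:upper}. The set $\mathcal Q$ is nonempty by Lemma \ref{nonempty}. By Lemma \ref{mix}, $M^Q$ has marginals $\mu$ and $\nu$. It is a martingale coupling because this property amounts to $\int\varphi(x)(y-x)\,M^Q(dx,dy)=0$ for all bounded measurable $\varphi$, which is preserved by mixing. Let $c$ be a minimiser in the definition of $\sigma_\rho(\nu)$. Lemma \ref{two} and H\"older's inequality yield
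\begin{align*}
\int_{\R^2}|x-y|^\rho\,M^Q(dx,dy)&=\int\M_\rho^\rho(\mu_\omega,\nu_\omega)\,dP
\le\Gamma_\rho\int\W_\rho(\mu_\omega,\nu_\omega)\left(\int_\R|y-c|^\rho\,\nu_\omega(dy)\right)^{r/\rho}dP\\
&\le\Gamma_\rho\left(\int\W_\rho^\rho(\mu_\omega,\nu_\omega)\,dP\right)^{1/\rho}\left(\int\!\!\int_\R|y-c|^\rho\,\nu_\omega(dy)\,dP\right)^{r/\rho}
=\Gamma_\rho\,\W_\rho(\mu,\nu)\,\sigma_\rho^r(\nu).
\end{align*}
This proves \ref{it:upper}, and therefore $C_\rho=\Gamma_\rho$.

Only the comparison with $K_\rho$ in \ref{it:const} is left. With $t=\frac1{1+x}$, the constraint in \eqref{defK} becomes $g(t)\le\gamma_1t^r+\gamma_2$ for $t\in(0,1]$. It forces $\gamma_1+\gamma_2\ge S_\rho$ and, if $\rho>1$, also $\gamma_2\ge g(0)=1$. Hence $K_\rho\ge2^rS_\rho$. Equality is reached by $(\gamma_1,\gamma_2)=(2,0)$ if $\rho=1$, and by $(0,1)$ if $\rho\ge2$. If $1<\rho<2$, the quantity minimised in \eqref{defK} is $2^r(\gamma_1+\gamma_2)+(2-2^r)\gamma_2$, so
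\begin{equation}\label{Klow}
K_\rho\ge2+2^r(S_\rho-1)\ge1+S_\rho.
\end{equation}
Finally, $(1,1)$ and $(0,S_\rho)$ satisfy the constraint, which gives the last inequality in \eqref{chain}.
\end{proof}

\begin{rk}
Let $1<\rho<2$.
\begin{enumerate}[(i)]
\item Neither of the bounds on $C_\rho$ from \cite{JoMa22} is attained. Since $g(t)=1+t^r+O(t)$ near $0$, we have $S_\rho>1$, and \eqref{Klow} gives $C_\rho<K_\rho$. Since $S_\rho\le\max h=2^{1-r}$, we have $(2^r-1)S_\rho<1$, that is $2^rS_\rho<C_\rho$. For instance $C_{3/2}\approx2.14$, while the outer terms of \eqref{chain} are about $1.62$ and $2.29$.
\item A side comment in the proof of \cite[Proposition 1]{JoMa22} (arXiv version) says that general two-atom marginals do not improve the lower bound $2^rS_\rho$. The limit $p\to0$ above shows that they do. The comment plays no role in that proof.
\item As $\rho\to1+$, we have $g(t)\to2(1-t)$ on $(0,1)$, so $S_\rho\to2$. By \eqref{chain}, $C_\rho$ and $K_\rho$ both tend to $3$, although $C_1=2$. The jump of $K_\rho$, observed numerically in \cite{JoMa22}, is therefore shared by the optimal constant.
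\end{enumerate}
\end{rk}

\section{Technical lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{two}]
For a trivial couple both sides vanish, so we may assume \eqref{normal}. Let $c\in[0,1]$ be a minimiser in \eqref{values}.

Suppose that $\rho\notin(1,2)$. Then $h$ is convex and symmetric about $\frac12$, so $h\ge2^{1-r}$. By H\"older's inequality for the weights $q$ and $p$,
\[
\W_\rho(\mu,\nu)\,\sigma_\rho^r(\nu)\ge q\,(\lambda p)\,c^r+p\,(\lambda q)\,(1-c)^r=\lambda pq\,h(c)\ge2^{1-r}\lambda pq.
\]
As $\M_\rho^\rho(\mu,\nu)\le2S_\rho\lambda pq$, the inequality holds with the constant $2^rS_\rho=\Gamma_\rho$.

Suppose now that $1<\rho<2$. Then $\sigma_\rho^\rho(\nu)\ge qc^2+p(1-c)^2=pq+(c-p)^2\ge pq$, so
\[
\W_\rho(\mu,\nu)\,\sigma_\rho^r(\nu)\ge\lambda pq\,N,\qquad\text{where }N=h(p)^{1/\rho}.
\]
It remains to show that $g(\lambda p)+g(\lambda q)\le(1+S_\rho)N$. By symmetry we may assume $p\le\frac12$. The bounds $t\le t^r\le1+r(t-1)$ on $[0,1]$ give $1\le N\le h(p)\le2-r$, hence $rN\le r(2-r)\le1$. The function $h$ is now concave and symmetric, so it is nondecreasing on $[0,\frac12]$. Using $N^r\le1+r(N-1)$, we get
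\[
g(\lambda p)\le h(\lambda p)\le h(p)=N\cdot N^r\le N+rN(N-1)\le2N-1.
\]
Since $g(\lambda q)\le S_\rho$ and $S_\rho,N\ge1$, the sum is at most $2N+(S_\rho-1)\le(1+S_\rho)N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mix}]
We decompose the Lebesgue measure on $(0,1)$ into measures with at most two atoms under which $\Delta$ is centred. For $\omega=(u,v)$ with $a:=\Delta(u)>0$ and $b:=-\Delta(v)>0$, let $\theta_\omega=\frac{b\delta_u+a\delta_v}{a+b}$. For $\omega=(u,u)$, let $\theta_\omega=\delta_u$. Define
\[
P(du,dv)=\Big(\frac1a+\frac1b\Big)\kappa\,Q(du,dv)+\1_{\{\Delta(u)=0\}}\,du\,\delta_u(dv).
\]
Off the diagonal we have $\big(\frac1a+\frac1b\big)\theta_\omega=\frac1a\delta_u+\frac1b\delta_v$, and \eqref{disint} reads
\begin{equation}\label{divide}
\frac\kappa a\,Q(du,dv)=\1_{\{\Delta(u)>0\}}\,du\,\pi^Q(u,dv),\qquad
\frac\kappa b\,Q(du,dv)=\1_{\{\Delta(v)<0\}}\,dv\,\pi^Q(v,du).
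\end{equation}
Hence $\int\theta_\omega\,dP$ is the Lebesgue measure on $(0,1)$. In particular, $P$ has mass one.

Let $\mu_\omega$ and $\nu_\omega$ be the images of $\theta_\omega$ by $F_\mu^{-1}$ and $F_\nu^{-1}$. For $P$-almost every $\omega$, they form an elementary couple, by \eqref{order} and because $\int\Delta\,d\theta_\omega=0$. By \eqref{quantile}, $\W_\rho^\rho(\mu_\omega,\nu_\omega)=\int|\Delta|^\rho\,d\theta_\omega$. Integrating against $P$ gives the first three identities.

Finally, $M_\omega=\delta_{(x_u,x_u)}$ on the diagonal, and off the diagonal
\[
\Big(\frac1a+\frac1b\Big)M_\omega=\frac1a\,\delta_{x_u}\otimes B(x_u;y_u,y_v)+\frac1b\,\delta_{x_v}\otimes B(x_v;y_v,y_u).
\]
By \eqref{divide}, the integrals of these two terms against $\kappa Q$ are the contributions of $\{\Delta>0\}$ and $\{\Delta<0\}$ to \eqref{defMQ}. So $\int M_\omega\,dP=M^Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonempty}]
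For $u\in(0,1)$, the convex order applied to $z\mapsto(y_u-z)^+$ gives
\[
\int_0^u(y_u-x_w)\,dw\le\int_0^1(y_u-x_w)^+\,dw\le\int_0^1(y_u-y_w)^+\,dw=\int_0^u(y_u-y_w)\,dw.
\]
Thus $\int_0^u\Delta^+(w)\,dw\ge\int_0^u\Delta^-(w)\,dw$ for all $u$. The quantile function of $\kappa^{-1}\Delta^+(u)\,du$ therefore lies below that of $\kappa^{-1}\Delta^-(v)\,dv$, and the comonotone coupling $Q$ of these two laws is carried by $\{u\le v\}$. It gives no mass to the diagonal, since $\Delta(u)>0>\Delta(v)$ almost everywhere. Hence $Q\in\mathcal Q$.
\end{proof}

\end{document}
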